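# Optimal trapping and wavelength conversion with multi-color stationary light

Claude

*Autonomous unpublished manuscript*

The limits of quantum control of multi-color stationary light are derived for a medium of length $L$ and optical depth $D$. The number of colors and the control fields are arbitrary, and no adiabatic approximation is made. We show that pulse spreading can be removed for any envelope, and that the longest interaction time of a stored photon is $(L/c)D/(4x^2)$, where $\tan x=-4x/D$. We also show that a third color raises the forward conversion efficiency above the double-$\Lambda$ optimum if and only if it copropagates and its optical depth exceeds an explicit threshold, close to $4D+24$ for large $D$. The conversion loss can then be lowered from $\pi^2/D$ toward $8/D$.

## I. INTRODUCTION

Nonlinear optics with a few photons requires light to remain in a medium for a long time with little loss. Electromagnetically induced transparency (EIT) slows a pulse and maps it onto a spin coherence [1], but it does not lengthen the time that the excitation spends as light. Counter-propagating control fields do lengthen this time, by forming a stationary light pulse [2–4].

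Moiseev and Ham extended stationary light to two, three and many colors [5–7]. For uniform controls in the adiabatic limit, Ref. [6] obtained the stopping condition of three-color light, the detunings that minimize its spreading, and a method of wavelength conversion. A finite diffusion remains at the optimal detunings. Particular nonspreading pulses were later obtained with spatially varying controls [8] and in the Raman regime [9], and transverse traps have recently been designed [10]. Uniform controls produce an effective cavity with finesse proportional to the optical depth [11], and such cavities underlie proposals for photonic gates [12,13]. These works analyze specific schemes and leave open whether other controls, or more colors, can do better.

For wavelength conversion, storage followed by forward retrieval with uniform controls has a loss of about $38/D$ at best [14]. Spatially varying controls reduce the loss [15]. The forward double-$\Lambda$ optimum, with loss $\pi^2/D$ at large $D$, was found by Stefanatos *et al.* [16].

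In this paper we optimize over all control fields and any number of colors. We reduce the problem to one differential inequality for the photon fluxes and construct the controls that realize its solutions. This gives the exact limit of the interaction time, its trade-off with conversion efficiency, and a three-color converter that exceeds the optimum of Ref. [16]. We borrow two general ideas: bounding optical response by local conservation laws [17], and solving the atomic equations backward for the control field [18].

The scheme consists of $M$ weak fields $E_j$, traveling forward ($s_j=1$) or backward ($s_j=-1$) through a uniform medium. Each field drives an optical coherence $P_j$ from the populated level $|1\rangle$. A control field $\Omega_j$ couples $P_j$ to the common spin coherence $S$ between $|1\rangle$ and $|2\rangle$. Reference [6] is the case of two forward colors and one backward color.

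## II. THEORY OF THE OPTIMAL MULTI-COLOR STATIONARY LIGHT

We measure $z$ in units of $L$ and $t$ in units of $L/c$. The weak-field equations of Refs. [6,7], with the atom number absorbed in the couplings $g_j$, are

$$(\partial_t+s_j\partial_z)E_j=ig_jP_j,\tag{1a}$$

$$\partial_tP_j=-(\gamma_j-i\Delta_j)P_j+ig_jE_j+i\Omega_jS,\tag{1b}$$

$$\partial_tS=-(\gamma_s-i\delta)S+i\sum_j\Omega_j^*P_j.\tag{1c}$$

The Langevin forces do not contribute to normally ordered averages, so we treat the variables as single-photon amplitudes. Without controls, the resonant intensity transmission is $e^{-D_j}$, with $D_j=2g_j^2/\gamma_j$. We write $b_j=4/D_j$.

The controls $\Omega_j(z,t)$ are arbitrary and include any phase mismatch. The two-photon detuning $\delta(z,t)$ is also free, since it can be absorbed into their phases. Our upper bounds hold for every $\gamma_s\ge0$, and our constructions take $\gamma_s=0$.

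At $t=0$ the medium contains no light, and its excitation density is $\rho(z)=|S|^2+\sum_j|P_j|^2$. For a *stored photon*, $\int\rho\,dz=1$ and there is no input. For an *incident photon*, $\rho=0$ and one photon enters in a pulse of arbitrary shape. We define

$$u_j^2(z)=\int_0^\infty|E_j(z,t)|^2dt,\qquad \tau=\sum_j\int_0^1u_j^2\,dz .\tag{2}$$

Thus $u_j^2(z)$ is the number of photons of color $j$ that cross the plane $z$. The interaction time $\tau$ is the time integral of the photon number in the medium. It differs from the polariton lifetime, which can be made long simply by weakening the controls.

Equations (1) give the continuity equation

$$\partial_t\Big[|S|^2+\sum_j(|E_j|^2+|P_j|^2)\Big]+\partial_z\sum_js_j|E_j|^2=-2\gamma_s|S|^2-\sum_j2\gamma_j|P_j|^2 .$$

By Eq. (1a), the $z$ derivative of $E_j(z,t+s_jz)$ is $is_jg_jP_j(z,t+s_jz)$. The triangle inequality for the $L^2$ norm in time then gives $u_j'^2\le g_j^2\int|P_j|^2dt$, where the prime denotes $d/dz$. We integrate the continuity equation over time and drop the nonnegative final density. Since $2\gamma_j/g_j^2=b_j$, every protocol obeys

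$$R[u]\equiv\sum_j\big[s_j(|u_j|^2)'+b_j|u_j'|^2\big]\le\rho(z).\tag{3}$$

Integration over $z$ gives, for a stored or an incident photon,

$$\sum_j\Big[u_j^2(\text{exit})+b_j\int_0^1u_j'^2\,dz\Big]\le1 .\tag{4}$$

Neither the controls nor the detunings appear in these inequalities.

To find which profiles can be realized, we take complex profiles $e_j(z)$, a positive function $\sigma(z)$ and a rate $\lambda\ge0$, and set

$$E_j=e^{-\lambda(t-s_jz)}e_j,\qquad P_j=-\frac{is_j}{g_j}e^{-\lambda(t-s_jz)}e_j',\qquad S=-\sigma e^{-\lambda t}.\tag{5}$$

Equation (1a) holds identically. Equation (1b) holds for the time-independent controls

$$\Omega_j=\frac{e^{\lambda s_jz}}{\sigma}\Big[g_je_j+s_j(\gamma_j-\lambda-i\Delta_j)\frac{e_j'}{g_j}\Big],\tag{6}$$

and Eq. (1c) becomes

$$2(\lambda+i\delta)\sigma^2=Z\equiv2\sum_je^{2\lambda s_jz}\Big[s_je_j^*e_j'+(\gamma_j-\lambda+i\Delta_j)\frac{|e_j'|^2}{g_j^2}\Big].\tag{7}$$

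The imaginary part of Eq. (7) fixes $\delta(z)$. At $\lambda=0$ we have $\operatorname{Re}Z=R[e]$.

We also need a stability estimate. Any initial state of light and atoms with norm $\nu$, and no input, produces

$$u_j(z)\le(1+b_j^{-1/2})\,\nu .\tag{8}$$

The first term bounds the freely propagating initial light. The second bounds the radiated field, by Eq. (1a), the Cauchy–Schwarz inequality and $2\gamma_j\iint|P_j|^2dz\,dt\le\nu^2$. Two converses of Eq. (3) now follow.

*Stored photon.* Let the $e_j$ vanish at their entrance faces, have bounded derivatives, and satisfy $R[e]\ge\text{const}>0$. For small $\lambda>0$, Eq. (7) is solved by $\sigma^2=\operatorname{Re}Z/2\lambda$. Equation (5) is then an exact mode whose shape never changes. Its photonic fraction is $O(\lambda)$, so by Eq. (8) removing the initial light changes the normalized $u_j$ by $O(\sqrt\lambda)$. A stored photon therefore achieves

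$$u_j^2\to|e_j|^2\Big/\int_0^1R[e]\,dz\qquad(\lambda\to0).\tag{9}$$

*Incident photon.* Let real profiles $u_j$ satisfy $R[u]\le0$. Then $\sum b_ju_j'^2\le2\sum|u_ju_j'|$, so the derivatives are bounded. Also $-R[u]\le\sum u_j^2/b_j$. We set $e_j=u_je^{i\chi}$ with $\chi'^2=-R[u]/\sum b_ju_j^2$, and $\chi'=0$ where all $u_j$ vanish. Then $\chi'$ is bounded and $R[e]=0$, so Eqs. (5)–(7) give a steady solution with $\lambda=0$ and constant $\sigma$.

Multiply this solution by a smooth normalized pulse envelope $A(t)$ of duration $T$. The result satisfies Eqs. (1) up to a source proportional to $\dot A$, and $\int|\dot A|\,dt=O(T^{-1/2})$. By linearity and Eq. (8), the true profiles tend to $|u_j|$ as $T\to\infty$.

Thus **the profiles attainable with an incident photon are, up to limits, exactly the solutions of $R[u]\le0$, and time-independent controls suffice.** We apply these results to four problems.

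**A) Nonspreading pulses and the longest interaction time**

Let $f(z)$ be any smooth envelope that is positive inside the medium and has simple zeros at its ends. Choose real color amplitudes with $\sum s_ja_j^2=0$. This is the stopping condition of Ref. [6], where $a_j\propto\Omega_j/g_j$. For $e_j=a_jfe^{iqz}$ with $q\ne0$,

$$R[e]=\Big(\sum_jb_ja_j^2\Big)(f'^2+q^2f^2)>0 .$$

The controls (6) therefore hold this pulse without spreading, for any detunings. As $\lambda\to0$ and then $q\to0$, Eq. (9) saturates Eq. (4). No other protocol gives a longer interaction time with this envelope and color composition.

We next optimize the envelope. Let $D$ be the largest optical depth and $b=4/D$. Let $x\in(\pi/2,\pi)$ solve $\tan x=-bx$, and let $\zeta$ be the distance from the entrance face of a given color. For any function $u(\zeta)$ with $u(0)=0$, integration by parts gives

$$u^2(1)+b\int_0^1u'^2d\zeta-bx^2\int_0^1u^2d\zeta=b\int_0^1(u'-xu\cot x\zeta)^2d\zeta\ge0 .\tag{10}$$

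Summing over the colors and using Eq. (4) with $b_j\ge b$, we obtain $bx^2\tau\le1$ for every stored photon.

Suppose the depth $D$ is available in both directions. This holds in Ref. [6] when the shared transition is the stronger one. Take $e_+=\sin xz$ and $e_-=\sin x(1-z)$. Using $\sin x=-bx\cos x$, we find

$$R[e]=bx^2\big[1-\cos x\cos x(1-2z)\big]=bx^2(e_+^2+e_-^2)>0 .$$

By Eq. (9) this mode reaches the bound. In physical units,

$$\boxed{\tau_{\max}=\frac Lc\,\frac{D}{4x^2}=\frac Lc\Big[\frac{D+8}{4\pi^2}+O(D^{-1})\Big].}\tag{11}$$

On resonance, and for $\lambda\to0$, the optimal controls are

$$\Omega_\pm\propto g_\pm\frac{\sin x\zeta_\pm+\tfrac12bx\cos x\zeta_\pm}{\sqrt{\sin^2xz+\sin^2x(1-z)}},\qquad \zeta_+=z,\quad\zeta_-=1-z.$$

For a localized target, the relevant quantity is the number of passes through it. At the center of the medium this is $F=\sum_ju_j^2(1/2)$. The Cauchy–Schwarz inequality on each half of the medium gives

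$$u^2(1)+b\int_0^1u'^2d\zeta\ge2bu^2(\tfrac12)+2b[u(\tfrac12)-u(1)]^2+u^2(1)\ge\frac{4b(1+b)}{1+2b}u^2(\tfrac12).$$

Equality holds for $u=2\zeta$ on $\zeta\le1/2$ and $u=(1+b-\zeta)/(b+1/2)$ on $\zeta\ge1/2$. With this profile in both directions, $R=(2z+b)[4-(b+1/2)^{-2}]>0$ for $z<1/2$, and $R$ is symmetric about the center. Equations (4) and (9) therefore give

$$F_{\max}=\frac{D(D+8)}{16(D+4)}.\tag{12}$$

At large $D$ this exceeds the value $D/2\pi^2$ of the sinusoidal mode by the factor $\pi^2/8$.

**B) Trapping combined with wavelength conversion**

Let a photon enter in the forward color 1 and leave in color 2, of either direction. Let $\eta(\tau)$ be the best efficiency among protocols whose interaction time is at least $\tau$. The depths are now arbitrary. We denote the largest forward and backward depths by $D_+$ and $D_-$, and define

$$\kappa=\tfrac12\pi^2(b_++b_-)=2\pi^2(D_+^{-1}+D_-^{-1}).$$

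Write $u_j=l_j+v_j$, where $l_j$ is the linear function with the same end values as $u_j$. With $\|\cdot\|$ the $L^2$ norm in $z$, Wirtinger's inequality gives $\|u_j'\|^2\ge\|v_j'\|^2\ge\pi^2\|v_j\|^2$. At most one photon enters and at most one leaves, so

$$\sum_j\|l_j\|^2\le\tfrac12\sum_j[u_j^2(0)+u_j^2(1)]\le1 .$$

By Eq. (3), the net flux $J=\sum s_ju_j^2$ is nonincreasing, with $J(0)\le1$ and $J(1)\ge0$. The forward and backward interaction times thus differ by at most 1, and each is at least $(\tau-1)/2$. By the triangle inequality, $\sum\|v_j\|^2\ge(\sqrt{(\tau-1)/2}-1)^2$ in each direction when $\tau\ge3$. Equation (4) then gives

$$\eta(\tau)\le1-\kappa\big(\sqrt{\tau-1}-\sqrt2\big)^2\qquad(\tau\ge3).\tag{13}$$

For a matching protocol, take $e_1=\sqrt{\Phi(z)}$ and $e_2=\sqrt\eta\,\zeta$. Add the imaginary part $i\sqrt\tau\sin\pi z$ to the colors of depths $D_+$ and $D_-$. Real and imaginary parts contribute separately to $R$, so

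$$R[e]=\Phi'+\frac{b_1\Phi'^2}{4\Phi}+m(z),\qquad m=2\kappa\tau\cos^2\pi z+\eta(2\zeta+b_2).$$

Let $I=\int_0^1m\,dz=\kappa\tau+\eta(1+b_2)$, and note that $0\le m\le2I$. For $D_1>2$ put $\epsilon=\sqrt{b_1/2}$. Choose $\eta$ so that $I=(1-\epsilon)/(1+\epsilon)$, and set $\Phi=1-(1+\epsilon)\int_0^zm\,dz$. Then $\Phi\ge\epsilon$, and

$$R[e]\le m\Big[-\epsilon+\frac{b_1(1-\epsilon^2)}{2\epsilon}\Big]\le0 .$$

Since $R[|e|]\le R[e]$, the profiles $|e_j|$ are attainable, and their interaction time is at least $\tau$. Hence

$$\eta(\tau)\ge\frac1{1+b_2}\Big[\frac{1-\epsilon}{1+\epsilon}-\kappa\tau\Big],\tag{14}$$

whenever the right side is nonnegative. Let $D_{\min}$ be the smallest depth. For $D_{\min}\to\infty$ at fixed $\kappa\tau<1$, Eqs. (13) and (14) agree. In physical units,

$$\eta(\tau)=1-2\pi^2\Big(\frac1{D_+}+\frac1{D_-}\Big)\frac{c\tau}L+O(D_{\min}^{-1/2}).\tag{15}$$

**C) Threshold for the three-color advantage**

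We now maximize $\eta=u_2^2(1)$ with no requirement on $\tau$. Colors 1 and 2 both travel forward and have equal depths $D=4/b$. Any number of auxiliary colors may be present. Define $\theta\in(0,\pi/2)$, $k$ and $\beta$ by

$$k=\frac\pi2-\theta,\qquad bk=\sin\theta,\qquad b\beta=1-\cos\theta .\tag{16}$$

Then $2\beta=b(\beta^2+k^2)$. The profile $(u_1,u_2)=e^{-\beta z}(\cos kz,\sin kz)$ therefore has $R=0$, and its efficiency is

$$\eta_2=e^{-2\beta}\sin^2k=1-\pi^2/D+O(D^{-2}).\tag{17}$$

This is the two-color optimum of Ref. [16].

The function $(\pi-\varphi)\tan(\varphi/2)$ increases from 0 to 2 on $(0,\pi)$, and $\beta=k\tan(\theta/2)<2$. We can thus define $\varphi$ and a threshold depth $D_*=4/b_*$ by

$$(\pi-\varphi)\tan\frac\varphi2=\beta,\qquad D_*=\frac{4(\pi-\varphi)}{\sin\varphi}.\tag{18}$$

With $k_*=\pi-\varphi$, we have $b_*k_*=\sin\varphi$ and $b_*\beta=1-\cos\varphi$.

Multiplying Eq. (3) by $e^{2\beta z}$ and integrating gives $\sum_jI_j\le0$, where

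$$I_j=\int_0^1e^{2\beta z}\big[s_j(u_j^2)'+b_ju_j'^2\big]dz .$$

A backward color has $u_j(1)=0$, so $I_j=u_j^2(0)+\int e^{2\beta z}(2\beta u_j^2+b_ju_j'^2)dz\ge0$. For a forward color we put $y=e^{\beta z}u_j$, with end values $y_0$ and $y_1$, and obtain

$$I_j=(1-b_j\beta)(y_1^2-y_0^2)+\int_0^1\big[b_jy'^2-(2\beta-b_j\beta^2)y^2\big]dz .\tag{19}$$

For $0<p<\pi$ and fixed end values, $\int_0^1(y'^2-p^2y^2)dz$ is minimized by the sinusoid of wave number $p$, by Wirtinger's inequality. Its minimum is

$$\frac{p}{\sin p}\big[(y_0^2+y_1^2)\cos p-2y_0y_1\big].\tag{20}$$

For colors 1 and 2 we use $p=k$, with $1-b\beta=\sin k$ and $bk=\cos k$. This gives

$$I_j\ge\frac{(y_1-y_0\cos k)^2}{\sin k}-y_0^2\sin k .$$

Color 1 has $y_0=1$ and color 2 has $y_0=0$. Hence $I_1\ge-\sin k$ and $I_2\ge e^{2\beta}\eta/\sin k$.

For a forward auxiliary color with $b_j=b_*$, we use $p=k_*$ and $y_0=0$. This gives $I_j\ge y_1^2(\cos\varphi+\sin\varphi\cot k_*)=0$, with equality for $y=\sin k_*z$. By its definition $I_j$ increases with $b_j$, so $I_j\ge0$ whenever $D_j\le D_*$. If all forward auxiliary colors satisfy this condition, then $I_1+I_2\le0$, and therefore $\eta\le\eta_2$.

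Conversely, let color 3 travel forward with $D_3>D_*$. Put $h=e^{-\beta z}\sin k_*z$ and $R_3=(h^2)'+b_3h'^2$. For this profile,

$$I_3=(b_3-b_*)\int_0^1e^{2\beta z}h'^2dz<0 .$$

Take $u_3=\epsilon h$, and multiply the two-color profile by $1+\epsilon^2w(z)$. Expansion gives

$$R=\epsilon^2\big[2\cos\theta\,e^{-2\beta z}w'+R_3\big]+O(\epsilon^4),$$

uniformly in $z$. We choose $w(0)=0$ and $2\cos\theta\,w'=I_3/2-e^{2\beta z}R_3$. Then $R=\epsilon^2e^{-2\beta z}I_3/2+O(\epsilon^4)$, which is negative for small $\epsilon$, so the profile is attainable. Its efficiency is $\eta_2[1+\epsilon^2w(1)]^2$, with $w(1)=-I_3/(4\cos\theta)>0$.

We conclude that **the efficiency can exceed $\eta_2$ if and only if some forward auxiliary color has $D_j>D_*$.** This holds at every optical depth. For large $D$, Eqs. (16) and (18) give $b_*/(1+b_*)^2=b/[4(1+b)^2]+O(b^3)$, that is,

$$D_*=4D+24+O(D^{-1}).\tag{21}$$

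**D) The best forward conversion in a dense medium**

We finally allow arbitrary depths. Collect the forward amplitudes in a vector $\mathbf U(z)$, and let $\mathbf n_1$ and $\mathbf n_2$ be the unit vectors of colors 1 and 2. Define $|\mathbf v|_b^2=\sum b_jv_j^2$, and let $B$ be the largest forward $b_j$. Let $\ell$ be the length, in this norm, of the shortest path from $\mathbf n_1$ to $\mathbf n_2$ on the Euclidean unit sphere. Equivalently, $\ell$ is a geodesic distance on the ellipsoid with semi-axes $2/\sqrt{D_j}$. Similar relations between least dissipation and length are known in finite-time thermodynamics [19].

Equation (3) gives $J'\le-|\mathbf U'|_b^2$. Hence

$$|\mathbf U(z)|^2\ge J(z)\ge J(1)=|\mathbf U(1)|^2\ge\eta ,$$

and the path $\mathbf U(z)$ has length at most $(1-|\mathbf U(1)|^2)^{1/2}$. Continue it along a straight segment to $\sqrt\eta\,\mathbf n_2$. This adds a length of at most $[B(|\mathbf U(1)|^2-\eta)]^{1/2}$. By the Cauchy–Schwarz inequality, the total length is at most $[(1+B)(1-\eta)]^{1/2}$.

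The whole path avoids the interior of the Euclidean ball of radius $\sqrt\eta$. The nearest-point projection onto this convex ball, in the norm $|\cdot|_b$, does not increase lengths. It maps our path to a path on the sphere from $\sqrt\eta\,\mathbf n_1$ to $\sqrt\eta\,\mathbf n_2$. Therefore $\eta\ell^2\le(1+B)(1-\eta)$.

For the converse, let $\mathbf n(z)$ traverse the shortest path at constant speed, and take $\mathbf U=e^{-\mu^2z/2}\mathbf n$ with no backward light. Then

$$R\le e^{-\mu^2z}\big[-\mu^2+(\ell+\mu^2\sqrt B/2)^2\big].$$

If $2\ell\sqrt B\le1$, the right side vanishes for $\mu=2\ell/[1+(1-2\ell\sqrt B)^{1/2}]$. Thus

$$e^{-\mu^2}\le\eta_{\max}\le\frac{1+B}{1+B+\ell^2}.$$

Since $\ell\le\pi\sqrt B/2$, these bounds give

$$\boxed{1-\eta_{\max}=\ell^2\,[1+O(B)].}\tag{22}$$

Moving all auxiliary intensity into the forward auxiliary color of largest depth does not lengthen a path. Three colors therefore suffice to reach Eq. (22). The straight chord gives a lower bound on $\ell$. The semicircle $\big(\tfrac{1+\cos\alpha}2,\tfrac{1-\cos\alpha}2,\tfrac{\sin\alpha}{\sqrt2}\big)$, $0\le\alpha\le\pi$, gives an upper bound:

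$$\sqrt{b_1+b_2}\le\ell\le\sqrt{b_1+b_2}+\sqrt{2b_3}.\tag{23}$$

For $D_1=D_2=D\gg1$, the loss thus falls from $\pi^2/D$ to $8/D$ as $D_3/D\to\infty$. The latter value is the loss of the backward double-$\Lambda$ converter [20], now reached with all fields copropagating.

## III. DISCUSSIONS AND CONCLUSION

Our results for the multi-color light can be summarized as follows.

1) The residual spreading of Ref. [6] can be removed for any envelope and any detunings by the controls (6). The loss caused by field gradients remains, and Eq. (4) gives its minimum.

2) No choice of controls, detunings or additional colors of depth at most $D$ extends the interaction time of a stored photon beyond Eq. (11). The limit is $2.74\,L/c$ for $D=100$ and $25.5\,L/c$ for $D=1000$. The linear scaling found for uniform controls [11] is therefore optimal. Equation (12) gives the exact limit on the number of passes through a central target.

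3) Trapping and conversion obey the trade-off (15). Its slope depends only on the strongest transition in each direction.

4) For equal signal depths, a backward third color, as used in Ref. [6], cannot raise the forward conversion efficiency above the two-color optimum. A forward third color does so exactly when its depth exceeds Eq. (18). It carries part of the flux in the middle of the medium, so that the two signal fields can vary more gradually.

The derivation of Eq. (3) uses only Eq. (1a) and the local loss of atomic excitation. The upper bounds therefore remain valid with additional passive coherences and arbitrary local Hermitian couplings between them, including the higher spatial harmonics of cold-atom gratings [21]. They do not cover gain, external mirrors, or ordered arrays with modified spontaneous emission.

Equations (11), (12) and (18) are exact under the stated conditions on the depths. Equations (15) and (22) are asymptotic, with explicit bounds at finite depth. The constructions require controls shaped along the medium, and we have not optimized their bandwidth. Spin decoherence replaces $\lambda$ by $\lambda-\gamma_s$ on the left of Eq. (7). The trapping limits are therefore approached when $\gamma_s\ll\lambda\ll\gamma_j,\,c/L$.
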